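\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathcal D}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{\Large\bf A direct proof of long-time existence for symplectic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D.~Ebin and B.~Khesin that the Euler
equation of a symplectic fluid on a closed $n$-dimensional manifold is
globally solvable in $H^s$ for every real $s>\frac n2+1$. The Riemannian metric
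is arbitrary. The solution is the limit of one sequence of smooth solutions of
linear transport equations, and this sequence converges in $H^s$ on every
bounded time interval. No local existence theorem, continuation criterion, or
fractional commutator estimate is used.
\end{abstract}

\bigskip

Since the work of V.~Arnold \cite{Arn}, motions of an ideal fluid have been
understood as geodesics on a group of diffeomorphisms. If the group consists of
the symplectomorphisms of a closed symplectic manifold $(M^n,\omega)$, $n=2m$,
and carries the $L^2$-metric, one speaks of a symplectic fluid. Its velocity
obeys the symplectic Euler equation, which for $n=2$ is the usual Euler
equation.

D.~Ebin \cite{Ebin} showed that solutions of this equation exist for all times
when the Riemannian metric on $M$ is compatible with $\omega$. B.~Khesin
\cite{Kh} found the Hamiltonian form of the equation and deduced that a
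function, the symplectic vorticity, is carried by the flow with no assumption of
compatibility. Inserting this into Ebin's argument, he obtained long-time
existence in $H^s$, $s>\frac n2+1$, for all metrics whose volume is the
symplectic one.

That proof has two stages. First one solves the equation for a short time, by
showing that it is a smooth ordinary differential equation on a Hilbert manifold
of diffeomorphisms, as in \cite{EM}. Then one excludes blow-up by adapting the
2D theory. The analogous theorems for quantomorphisms \cite{EP} and for $\R^{2m}$
\cite{Inci} are also proved in these two stages. In \cite{Inci} the second stage
rests on the Kato--Ponce commutator estimate and a criterion of
Beale--Kato--Majda type.

In this note we prove the Ebin--Khesin theorem, without the condition on the
volume, in one stage. We cut off the initial field at frequency $2^j$, transport
it by the approximation number $j-1$, and call the result the approximation
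number $j$. All approximations are smooth and defined for all times. A linear
integral inequality bounds them in $C^1$. A second linear inequality, involving
only the $L^2$-norm and one Sobolev norm of integer order, shows that they
converge in $H^s$. This gives existence for all times, regularity of fractional
order, and continuity in time at once.

The ingredients have known sources. Constructing 2D flows from linear transport
problems goes back to Wolibner \cite{Wol} and Kato \cite{Kato}, and iterations
with truncated data are common, see \cite{BCD}. Our $C^1$-bound is the planar
argument with Dini continuous vorticity, see Koch \cite{Koch} and also
\cite{BdV,Vi}. Recovering $H^s$ from a weak difference estimate and a strong
estimate linear in the top norm is the idea of nonlinear interpolation
\cite{Tar,BS,ABITZ}. It is usually applied to a solution map that has already
been constructed. The simplification here comes from applying it, together with
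the Dini bound, to the linear iterates, so that no solution of the nonlinear
equation is needed beforehand.

We rederive the formalism of \cite{Kh} in Section 1 and assume no result about
fluids. Besides basic elliptic and Hodge theory and Sobolev's theorems, we quote
two textbook facts: formula \eqref{newton} for the Newtonian potential and the
product inequality \eqref{moser} for derivatives of integer order. The part of
\cite{Kh} on point vortices is independent of the existence theorem and is not
discussed.

\bigskip

\section{The Euler equation of a symplectic fluid}

Let $(M^n,\omega)$ be a closed symplectic manifold, $n=2m$. We may assume that it
is connected. Put $\mu=\omega^m/m$. Fix any smooth Riemannian metric $g$ and set
$$
\langle u,w\rangle=\int_M g(u,w)\,\mu
$$
for vector fields $u,w$. (If the Riemannian volume is $\rho\mu$ and one wishes to
integrate against it, one replaces $g$ by $\rho g$.) Let $\g$ be the Lie algebra
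of smooth symplectic fields, i.e.\ those $w$ for which $i_w\omega$ is closed, and
let $\g^r$ be the space of symplectic fields of class $H^r$. The Hamiltonian
field $X_f$ is defined by $i_{X_f}\omega=df$.

We fix a real $s>\frac n2+1$ and an integer $k>s$. By Sobolev's theorems,
$H^{s-1}$ is an algebra and embeds in a H\"older space $C^\gamma$ with
$\gamma>0$. The $H^r$-norm is denoted by $\|\cdot\|_r$. The letter $C$ stands for
constants depending only on $M,\omega,g,s,k$.

\subsection*{The Hamiltonian form}

By the Hodge theorem, an $(n-1)$-form $\alpha$ is exact if and only if
$\int_M\alpha\wedge\theta=0$ for all closed 1-forms $\theta$. Hence the pairing
$\int_M\alpha\wedge i_w\omega$ identifies $\Omega^{n-1}/d\Omega^{n-2}$ with the
regular dual of $\g$. The pairing is invariant under symplectomorphisms, so the
coadjoint action of $v\in\g$ is the Lie derivative $L_v$.

For any vector field $u$ put $\alpha_u=g(u,\cdot)\wedge\omega^{m-1}$.
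Contracting the vanishing $(n+1)$-form $g(u,\cdot)\wedge\omega^m$ with $w$, we get
\begin{equation}\label{inertia}
\alpha_u\wedge i_w\omega=g(u,w)\,\mu .
\end{equation}
Thus the inertia operator sends $u$ to the coset of $\alpha_u$, and the
Euler--Arnold equation takes the following form.

\begin{defn}{\rm (see \cite{Kh})}
The {\rm symplectic Euler equation} for a symplectic field $v(t)$ is
\begin{equation}\label{euler}
\partial_t\alpha_v+L_v\alpha_v=-d\beta ,
\end{equation}
where $\beta$ is an unknown $(n-2)$-form. The {\rm symplectic vorticity} of a
field $u$ is the function $\nu_u$ given by $d\alpha_u=\nu_u\,\mu$.
\end{defn}

Our $\nu_u$ is $m$ times the vorticity function of \cite{Kh}. By \eqref{inertia}
and Stokes' formula,
\begin{equation}\label{adjoint}
\langle u,X_f\rangle=\int_M\alpha_u\wedge df=\int_M f\,\nu_u\,\mu .
\end{equation}

For time-dependent symplectic fields $u,v$ we say that $u$ is {\it transported
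by} $v$ if $\partial_t\alpha_u+L_v\alpha_u$ is exact. So \eqref{euler} says that
$v$ is transported by itself. For symplectic $v,w$ one has
$i_{[v,w]}\omega=L_vi_w\omega=d(\omega(w,v))$. Pair
$\partial_t\alpha_u+L_v\alpha_u$ with $i_w\omega$, integrate by parts, and use
\eqref{inertia} and \eqref{adjoint}. It follows that $u$ is transported by $v$ if
and only if
\begin{equation}\label{weak}
\langle\partial_tu,w\rangle=\langle u,[v,w]\rangle
=\int_M\nu_u\,\omega(w,v)\,\mu\qquad\text{for all }w\in\g .
\end{equation}
The second equality here is an identity. For $w=X_f$ we have $\omega(w,v)=L_vf$,
so the Hamiltonian test fields give exactly the vorticity equation
\begin{equation}\label{vort}
\partial_t\nu_u+L_v\nu_u=0 .
\end{equation}

\subsection*{Recovering a field from its vorticity}

Put $\D f=\nu_{X_f}$. By \eqref{adjoint},
$\int_Mf_1\,\D f_2\,\mu=\langle X_{f_1},X_{f_2}\rangle$. Therefore $\D$ is a
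nonnegative symmetric elliptic operator of second order, and its kernel consists
of the constants. We write $\D^{-1}$ for its inverse on functions of mean zero.

Let $\h$ be the space of symplectic fields with zero vorticity. Such fields are
smooth, since locally they have the form $X_f$ with $\D f=0$. By \eqref{adjoint}
they are orthogonal to all Hamiltonian fields. Hence $h\mapsto[i_h\omega]$ embeds
$\h$ in the first de Rham cohomology of $M$, and $\dim\h<\infty$. Let $\Pi$ be
the orthogonal projection onto $\h$. Every symplectic field $u$ splits as
\begin{equation}\label{split}
u=X_\psi+\Pi u,\qquad\psi=\D^{-1}\nu_u ,
\end{equation}
because $u-X_\psi$ has zero vorticity. For an arbitrary field $u$, the right-hand
side of \eqref{split} is its orthogonal projection $Pu$ onto the symplectic
fields. In particular, $P$ is bounded in $H^r$ for $r\ge1$.

Take an orthonormal basis of $\h$ and give its elements the frequency
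$\lambda=1$. Add the fields $\kappa^{-1}X_\varphi$, with frequency
$\lambda=1+\kappa$, where $\varphi$ runs over an orthonormal basis of mean zero
eigenfunctions, $\D\varphi=\kappa^2\varphi$, $\kappa>0$. We obtain a complete
orthonormal system $e_i$ in $\g$ with frequencies $\lambda_i\ge1$ tending to
infinity. By \eqref{split} and elliptic regularity for $\D$,
\begin{equation}\label{norms}
\|u\|_r^2\ \asymp\ \|\Pi u\|_0^2+\|\nu_u\|_{r-1}^2\ \asymp\
\sum_i\lambda_i^{2r}\langle u,e_i\rangle^2,\qquad u\in\g^r,\quad r\ge1 .
\end{equation}

\begin{remark}\upshape
For an incompatible metric, $-\D$ need not be the Laplace--Beltrami operator of
$g$, even if the volumes agree. On $T^2\times T^2$ with the standard $\omega$ and
$g=c(dx_1^2+dy_1^2)+c^{-1}(dx_2^2+dy_2^2)$ one has
$-\D=c\Delta_1+c^{-1}\Delta_2$, while $\Delta_g=c^{-1}\Delta_1+c\Delta_2$. We use
only the properties of $\D$ listed above.
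\end{remark}

\bigskip

\section{Transport by a given symplectic flow}

This section is linear: the transporting field is given.

\subsection*{The gradient of the velocity}

For a function $f$ on $M$ define its oscillation and its Dini seminorm by
$$
\osc_f(r)=\sup_{{\rm dist}(x,y)\le r}|f(x)-f(y)|,\qquad
[f]=\int_0^1\osc_f(r)\,\frac{dr}r .
$$
Stretching distances by a factor $\Lambda\ge1$ costs only a logarithm:
\begin{equation}\label{stretch}
\int_0^1\osc_f(\Lambda r)\,\frac{dr}r=\int_0^\Lambda\osc_f(r)\,\frac{dr}r
\le[f]+2\|f\|_{C^0}\log\Lambda .
\end{equation}
The next lemma is a form of Dini's classical estimate.

\begin{lem}\label{dini}
Every $u\in\g$ satisfies
$\|u\|_{C^1}\le C\big(\|\Pi u\|_0+\|\nu_u\|_{C^0}+[\nu_u]\big)$.
\end{lem}

\begin{proof}
Write $\nu=\nu_u$. By \eqref{split} it suffices to bound $\|\psi\|_{C^2}$.
Composing the charts of a finite atlas with affine maps, we get coordinates $y$,
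$|y|<\delta\le1$, centered at any given $x\in M$, in which
$$
\D=-A^{pq}\partial_p\partial_q+b^p\partial_p,\qquad A^{pq}(0)=\delta^{pq}.
$$
The radius $\delta$ and the bounds on the charts and the coefficients do not
depend on $x$. Fix a cutoff $\chi$ supported in this ball and equal to $1$ for
$|y|\le\delta/2$. Let $F=\Delta(\chi\psi)$, where $\Delta$ is the Euclidean
Laplacian. For $|y|<\delta/2$ we have
$F=-\nu+(\delta^{pq}-A^{pq})\partial_p\partial_q\psi+b^p\partial_p\psi$, and so
$$
|F(0)|\le\|\nu\|_{C^0}+C\|\psi\|_{C^1},\qquad
|F(y)-F(0)|\le\osc_\nu(C|y|)+C|y|\,\|\psi\|_{C^2}.
$$
The function $\chi\psi$ is the Newtonian potential of $F$. Hence
\cite[Lemma 4.2]{GT}, for $0<\varepsilon<\delta/2$,
\begin{equation}\label{newton}
\partial_p\partial_q\psi(0)=\frac{\delta_{pq}}nF(0)
+\int_{|y|<\varepsilon}N_{pq}\,(F-F(0))\,dy
+\int_{|y|>\varepsilon}N_{pq}\,F\,dy .
\end{equation}
Here the $N_{pq}$ are the second derivatives of the fundamental solution of
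$\Delta$. They are homogeneous of degree $-n$ and have mean zero on spheres.
Estimate the first integral in polar coordinates using \eqref{stretch}, and the
second by the Cauchy--Schwarz inequality. Taking the supremum over $x$, we get
$$
\|\psi\|_{C^2}\le C\big(\|\nu\|_{C^0}+[\nu]+\|\psi\|_{C^1}
+\varepsilon\|\psi\|_{C^2}\big)+C_\varepsilon\|\psi\|_{H^2},
$$
with $C$ independent of $\varepsilon$. Now
$\|\psi\|_{C^1}\le\varepsilon\|\psi\|_{C^2}+C_\varepsilon\|\psi\|_0$, since
$C^2$ embeds compactly in $C^1$, and $\|\psi\|_{H^2}\le C\|\nu\|_0$. For small
$\varepsilon$ the terms with $\|\psi\|_{C^2}$ are absorbed on the left.
\end{proof}

\subsection*{Three estimates}

Let $\nabla$ be the Levi-Civita connection of $g$, and take
$\|v\|_{C^1}=\|v\|_{C^0}+\|\nabla v\|_{C^0}$. In view of \eqref{norms}, we may
choose the $H^k$-norm on $\g$ to be
$$
\|u\|_k^2=\|\Pi u\|_0^2+\sum_{l=0}^{k-1}\|\nabla^l\nu_u\|_0^2 .
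$$
We will use the Gagliardo--Nirenberg--Moser inequality
\cite[Chapter 13, \S3]{Tay}: for smooth tensor fields $F,G$ and integers
$p,q\ge0$ with $p+q=l\le k$,
\begin{equation}\label{moser}
\|\nabla^pF\otimes\nabla^qG\|_0\le
C\big(\|F\|_{C^0}\|G\|_l+\|G\|_{C^0}\|F\|_l\big).
\end{equation}

\begin{prop}\label{linear}
Let $v(t)\in\g$, $t\ge0$, be smooth in $(t,x)$. For each initial value in $\g$
there is a unique smooth $u(t)\in\g$ transported by $v$. The norm
$\|\nu_u\|_{C^0}$ is constant in time, and the following estimates hold.

a) The $C^1$-norm satisfies
$$
\|u(t)\|_{C^1}\le C\|u(0)\|_s\Big(1+\int_0^t\|v\|_{C^1}\,d\tau\Big).
$$

b) If $\tilde u$ is transported by $\tilde v$ and $z=u-\tilde u$, then
$$
\Big|\frac d{dt}\|z\|_0^2\Big|\le
C\big(\|v\|_{C^1}\|z\|_0+\|\nu_{\tilde u}\|_{C^0}\|v-\tilde v\|_0\big)\|z\|_0 .
$$

c) The $H^k$-norm satisfies
$$
\Big|\frac d{dt}\|u\|_k^2\Big|\le
C\big(\|v\|_{C^1}\|u\|_k+\|\nu_u\|_{C^0}\|v\|_k\big)\|u\|_k .
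$$
\end{prop}

\begin{proof}
By \eqref{split} it is enough to impose \eqref{weak} for Hamiltonian $w$ and for
$w\in\h$. The first condition is \eqref{vort}. Its solution is
$\nu(t)=\nu(0)\circ\eta_t^{-1}$, where $\eta_t$ is the flow of $v$. This function
has mean zero and constant $C^0$-norm. The second condition then prescribes
$\partial_t\Pi u$, and
\begin{equation}\label{harm}
\|\partial_t\Pi u\|_0\le C\|\nu\|_{C^0}\|v\|_0 .
\end{equation}
Thus $u$ exists, is unique, and is given by \eqref{split}.

a) Put $V=\int_0^t\|v\|_{C^1}\,d\tau$. The Lipschitz constant of $\eta_t^{-1}$ is
at most $e^V$, so \eqref{stretch} gives
$$
[\nu(t)]\le[\nu(0)]+2\|\nu(0)\|_{C^0}V .
$$
By \eqref{harm}, $\|\Pi u(t)\|_0\le\|u(0)\|_0+C\|\nu(0)\|_{C^0}V$. Since
$H^{s-1}\subset C^\gamma$, we have $\|\nu(0)\|_{C^0}+[\nu(0)]\le C\|u(0)\|_s$. It
remains to apply Lemma \ref{dini}.

b) Subtract the two equations \eqref{weak} and take $w=z$:
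$$
\langle\partial_tz,z\rangle=\langle z,[v,z]\rangle
+\int_M\nu_{\tilde u}\,\omega(z,v-\tilde v)\,\mu .
$$
As $v$ preserves $\mu$, the function $L_v(g(z,z))$ has mean zero. Therefore
$2\langle z,[v,z]\rangle=-\int_M(L_vg)(z,z)\,\mu$, and the estimate follows.

c) Apply $\nabla^l$, $l\le k-1$, to \eqref{vort}. By the Leibniz rule,
$(\partial_t+\nabla_v)\nabla^l\nu$ is a sum of contractions of the tensors
\begin{equation}\label{leibniz}
\nabla^pv\otimes\nabla^{l+1-p}\nu,\qquad1\le p\le l,
\end{equation}
and of curvature terms with $L^2$-norm at most $C\|v\|_{C^0}\|\nu\|_l$.
Inequality \eqref{moser} for $F=\nabla v$ and $G=\nu$ yields
$$
\|(\partial_t+\nabla_v)\nabla^l\nu\|_0\le
C\big(\|v\|_{C^1}\|\nu\|_l+\|\nu\|_{C^0}\|v\|_{l+1}\big).
$$
Take the $L^2$-product with $\nabla^l\nu$. The term with $\nabla_v$ drops out,
because $L_v|\nabla^l\nu|^2$ has mean zero. Now sum over $l$ and use \eqref{harm}.
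\end{proof}

\bigskip

\section{Long-time existence}

Convergence in $H^s$ will be deduced from the $L^2$- and $H^k$-norms by the
following standard interpolation inequality.

\begin{lem}\label{sum}
For any finite family of fields $w_j\in\g$, indexed by integers $j\ge1$,
$$
\Big\|\sum_jw_j\Big\|_s^2\le
C\sum_j\big(4^{js}\|w_j\|_0^2+4^{j(s-k)}\|w_j\|_k^2\big).
$$
The same is true for smooth functions.
\end{lem}

\begin{proof}
Put $c_j(\lambda)=4^{js}+4^{j(s-k)}\lambda^{2k}$. Since $0<s<k$,
$$
\sum_j\frac1{c_j(\lambda)}\le\sum_{2^j>\lambda}4^{-js}
+\lambda^{-2k}\sum_{2^j\le\lambda}4^{j(k-s)}\le C\lambda^{-2s}.
$$
By the Cauchy--Schwarz inequality,
$\lambda_i^{2s}\big(\sum_j\langle w_j,e_i\rangle\big)^2
\le C\sum_jc_j(\lambda_i)\langle w_j,e_i\rangle^2$. Sum over $i$ and use
\eqref{norms}. For functions, replace the $e_i$ by the eigenfunctions of $\D$.
\end{proof}

\begin{thm}\label{main}{\rm (cf.\ \cite{Ebin,Kh})}
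Let $(M^n,\omega)$ be a closed symplectic manifold with an arbitrary Riemannian
metric, and let $s>\frac n2+1$ be real. For every $a\in\g^s$ the symplectic Euler
equation \eqref{euler} has a unique solution
$$
v\in C(\R,\g^s)\cap C^1(\R,\g^{s-1}),\qquad v(0)=a .
$$
It satisfies $\|v(t)\|_{C^1}\le Ke^{K|t|}$ with $K=C\|a\|_s$.
\end{thm}

\begin{proof}
For $j\ge0$ put
$$
a_j=\sum_{\lambda_i<2^j}\langle a,e_i\rangle\,e_i\in\g .
$$
Let $v_{-1}=0$, and let $v_j(t)$, $t\ge0$, be the field transported by $v_{j-1}$
with $v_j(0)=a_j$. Note that $a_0=0$, so $v_0=0$.

\smallskip
{\it Bound in $C^1$.} By \eqref{norms}, $\|a_j\|_s\le C\|a\|_s$. Hence
Proposition \ref{linear} and its part a) give, with $K=C\|a\|_s$,
$$
\|\nu_{v_j}\|_{C^0}\le K,\qquad
\|v_j(t)\|_{C^1}\le K\Big(1+\int_0^t\|v_{j-1}\|_{C^1}\,d\tau\Big).
$$
By induction on $j$,
\begin{equation}\label{lip}
\|v_j(t)\|_{C^1}\le Ke^{Kt}.
\end{equation}

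\smallskip
{\it Convergence in $H^s$.} Fix any $T>0$ and set
$$
E_j(t)=4^{js}\|v_j-v_{j-1}\|_0^2+4^{j(s-k)}\|v_j\|_k^2,\qquad j\ge0 .
$$
Then $E_0=0$. The field $a_j-a_{j-1}$ contains only frequencies in
$[2^{j-1},2^j)$, so \eqref{norms} gives
$$
\sum_jE_j(0)\le C\sum_i\langle a,e_i\rangle^2
\Big(\lambda_i^{2s}+\lambda_i^{2k}\sum_{2^j>\lambda_i}4^{j(s-k)}\Big)
\le C\|a\|_s^2 .
$$
By \eqref{lip} and parts b) and c) of Proposition \ref{linear},
$$
\frac{dE_j}{dt}\le B\,(E_j+E_{j-1})\qquad\text{on }[0,T],\quad j\ge1,
$$
where $B=CKe^{KT}$ does not depend on $j$. Therefore the function
$S_J(t)=\sum_{j\le J}\max_{[0,t]}E_j$ satisfies
$S_J(t)\le C\|a\|_s^2+2B\int_0^tS_J\,d\tau$. Applying Gronwall's lemma and
letting $J\to\infty$, we obtain
\begin{equation}\label{summable}
\sum_j\max_{[0,T]}E_j\le Ce^{2BT}\|a\|_s^2<\infty .
\end{equation}
Lemma \ref{sum} for $w_j=v_j-v_{j-1}$, $p<j\le q$, shows that
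$$
\|v_q(t)-v_p(t)\|_s^2\le C\sum_{j=p}^qE_j(t).
$$
Thus $v_j$ converges in $C([0,T],\g^s)$ for every $T$. The limit $v$ equals $a$
at $t=0$ and obeys \eqref{lip}.

\smallskip
{\it The equation.} Integrate \eqref{weak} for the pair $v_j,v_{j-1}$ in time and
pass to the limit. For every $w\in\g$ we get
$$
\langle v(t)-a,w\rangle=\int_0^t\langle Y,w\rangle\,d\tau,
\qquad\text{where}\quad g(Y,\cdot)=\nu_v\,\omega(\cdot,v).
$$
The field $Y$ is continuous in time with values in $H^{s-1}$, since this space is
an algebra. Hence $v(t)=a+\int_0^tPY\,d\tau$ is of class $C^1$ in $\g^{s-1}$. It
satisfies \eqref{weak} with $u=v$, which is \eqref{euler}. For $t\le0$ put
$v(t)=-\hat v(-t)$, where $\hat v$ is the solution starting at $-a$. As $Y$ is
quadratic in $v$, the same integral equation then holds on all of $\R$.

\smallskip
{\it Uniqueness.} The computation in Proposition \ref{linear}\,b) uses only one
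derivative of each field. Since $\g$ is dense in $\g^s$ and $H^s\subset C^1$, it
applies to any two solutions $u=v$ and $\tilde u=\tilde v$ of the stated class.
If they agree at $t=0$, Gronwall's lemma gives $v=\tilde v$.
\end{proof}

\subsection*{The flow of the fluid}

The same iteration also produces the geodesic itself.

\begin{cor}
The flow $\eta_t$ of $v$ consists of symplectomorphisms, and $\eta_t$ and
$\eta_t^{-1}$ are continuous curves of $H^s$-maps for all $t\in\R$. Moreover,
$\nu_{v(t)}\circ\eta_t=\nu_a$.
\end{cor}

\begin{proof}
It suffices to work on $[0,T]$. Since $v_j\to v$ in $C([0,T],C^1)$, the flows
$\eta^j_t$ of $v_j$ and their inverses converge in $C^1$ to $\eta_t$ and
$\eta_t^{-1}$. So $\eta_t$ preserves $\omega$ and carries the vorticity.

Take a smooth function $f$ and $t_0\in[0,T]$, and put
$f_j(t)=f\circ\eta^j_{t_0}\circ(\eta^j_t)^{-1}$. Then
$\partial_tf_j+L_{v_j}f_j=0$ and $f_j(t_0)=f$. By \eqref{lip} the $f_j$ are
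uniformly bounded in $C^1$. For $j\ge1$ set
$$
G_j=4^{js}\|f_j-f_{j-1}\|_0^2+4^{j(s-k)}\sum_{l\le k}\|\nabla^lf_j\|_0^2 .
$$
For the first term use
$(\partial_t+L_{v_j})(f_j-f_{j-1})=-L_{v_j-v_{j-1}}f_{j-1}$. For the second use
\eqref{leibniz} with $f_j$ in place of $\nu$, and apply \eqref{moser} to
$\nabla v_j$ and $\nabla f_j$. This gives $|dG_j/dt|\le B'(G_j+E_j)$, with $B'$
independent of $j$ and $t_0$. Also $G_j(t_0)\le C\,4^{j(s-k)}\|f\|_k^2$.
Gronwall's lemma and \eqref{summable} imply $\sum_j\max_{t,t_0}G_j<\infty$. By
Lemma \ref{sum}, the $f_j$ converge in $H^s$ uniformly in $(t,t_0)$. Now take
$t=0$ or $t_0=0$, and let $f$ run over the components of an embedding of $M$ in a
Euclidean space.
\end{proof}

\begin{remark}\upshape
The method of \cite{EM,Ebin} also shows that $\eta_t$ depends smoothly on $a$.
This is not part of the long-time existence statement of \cite{Kh}, and we do not
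reprove it.
\end{remark}

\end{document}
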